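\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Main Theorem}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}

\title{Multi-Agent Contracts Beyond Binary Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constant-factor approximations known for contracting with a team concern projects that either succeed or fail, where linear contracts are optimal. We study the classical setting behind that model: the principal observes a noisy output, the agents may be risk averse, and payments are arbitrary non-negative functions of the output. Here linear contracts can lose a factor linear in the number of agents.

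Our main result is a constant-factor approximation to the optimal unrestricted contract, with value and demand oracles, when agents work or shirk and team performance is XOS. For risk-neutral agents the factor is $6+\epsilon$ for every output distribution with log-concave likelihoods, whatever the number of outcomes. For additive noise we determine the best factor exactly. It is $1+r$, where $r\ge1$ measures risk aversion, and one demand query attains it.

We also show where approximation stops. With three outcomes, near-linear lower bounds hold if we drop log-concavity, drop the demand oracle, or allow combinatorial actions. In particular, the constant-factor approximation of D\"utting, Ezra, Feldman and Kesselheim for combinatorial actions has no analogue with a third outcome, even for matroid rank functions, unless $\mathsf P=\mathsf{NP}$.
\end{abstract}

\section{Introduction}

In Holmstr\"om's model of moral hazard in teams \cite{H82}, several agents take hidden actions, these actions shape the distribution of a joint output, and each agent is paid as a function of that output. The principal must decide who should work and what each worker's pay schedule should be. Algorithmic work has made much progress on the first decision by assuming that the output is a single bit, which reduces every schedule to one number. This paper treats the two decisions together.

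\paragraph{Model.}
Each of $n$ agents works at a cost or shirks. A team $S$ of working agents has performance $z=f(S)$. The principal sees only an outcome drawn from a distribution $P_z$, such as a noisy measurement of $z$ or a count of sales. She commits to a non-negative payment for every agent and outcome, and recommends a pure Nash equilibrium. She maximizes expected reward minus expected payments. Agents have concave utility for money. Their risk aversion is bounded by an exponent $r\ge1$: the utility $t^{1/r}$ has exponent $r$, and $r=1$ is risk neutrality.

\paragraph{Related previous work.}
If the outcome is success with probability $z$ and agents are risk neutral, this is the model of \cite{BFNW12,DEFK23}. D\"utting, Ezra, Feldman and Kesselheim gave a constant-factor approximation for XOS $f$ \cite{DEFK23}. They later gave one for submodular $f$ when each agent chooses a set of actions \cite{DEFK25}. Both use value and demand queries, and both exploit the optimality of linear contracts, which pay each agent a fixed share of the reward.

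\paragraph{Challenges beyond binary outcomes.}
With more outcomes, the best linear contract is the wrong benchmark.

\begin{example}[Linear contracts lose a factor $\Omega(n)$]
Take the risk-neutral instance $f(S)=|S|/n$, $c_i=1/(2n)$ of \cite{DEFK25}. Let the outcome be $n$ independent trials with success probability $f(S)$, and let the reward be the fraction of successes. A linear contract must give every worker a share of $1/2$, so it earns at most $1/(2n)$. Now pay a bonus only when all trials succeed. Everyone works for an expected payment of $c_i/(1-(1-1/n)^n)<0.8/n$, and the principal earns more than $1/5$.
\end{example}

The known techniques also break. With binary outcomes, shrinking a team of small agents lowers the fraction of the reward that must be paid out. The algorithms of \cite{DEFK23,DEFK25} spend this slack on constant-factor overpayments, as in the Doubling Lemma of \cite{DEFK25}. Under additive noise there is no such slack. An agent's pay depends on his marginal contribution alone, and the optimal profit can be an arbitrarily small fraction of the reward in teams of every size. Overpaying by one percent may then erase all profit.

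\subsection{Our Results}

\paragraph{Constant-factor approximation.}
Our first result competes with all contracts. Its factor does not depend on the number of outcomes or on the amount of noise.

\begin{maintheorem}[Sections \ref{sec:regular}--\ref{sec:algorithm}]\label{main:1}
Let $f$ be XOS and let the expected reward be concave in performance. With $\mathrm{poly}(n,1/\epsilon)$ value queries, demand queries and single-agent computations, one can find a contract and an equilibrium that approximate the optimal principal's utility within a factor of
\begin{enumerate}
\item[(a)] $6+\epsilon$, if agents are risk neutral and each of the finitely many outcomes has a probability that is log-concave in performance;
\item[(b)] $3(1+r)+\epsilon$, if agents have risk exponent $r$ and the outcome is either performance plus log-concave noise, or a count generated by a pure birth process.
\end{enumerate}
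\end{maintheorem}

Case (a) includes binary outcomes, binomial and capped Poisson outputs, mixtures $(1-z)P_0+zP_1$, and tuples of independent signals of these kinds. It needs no order on the outcomes. Log-concavity is a much milder demand than the concavity of tail probabilities used in the first-order approach \cite{R85}, which binomial outputs already violate. Case (b) includes Gaussian, logistic and Laplace noise, and Poisson output. The single-agent computations involve one agent with two actions and are described in Section~\ref{sec:model}. For gross substitutes $f$, value queries suffice, since they can simulate demand queries.

\paragraph{A tight bound for additive noise.}
For output equal to performance plus noise, we determine the approximability exactly.

\begin{maintheorem}[Sections \ref{sec:prices} and \ref{sec:query}]\label{main:2}
Let $f$ be XOS, let the reward be $f(S)$ plus mean-zero log-concave noise, and let agents have risk exponent $r$. A single demand query gives a $(1+r)$-approximation. For every $r\ge1$ and $\epsilon>0$, a factor of $1+r-\epsilon$ requires exponentially many value and demand queries.
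\end{maintheorem}

\paragraph{Impossibility.}
The next theorem shows that three hypotheses of Main Theorem~\ref{main:1} cannot be removed.

\begin{maintheorem}[Sections \ref{sec:query} and \ref{sec:np}]\label{main:3}
The following hold for risk-neutral agents and three outcomes with the monotone likelihood ratio property.
\begin{enumerate}
\item With combinatorial actions, approximation within $n^{1-\epsilon}$ is $\mathsf{NP}$-hard, even if the likelihoods are log-concave and $f$ is the rank function of a partition matroid.
\item With binary actions and no demand oracle, approximation within $n^{1-\epsilon}$ is $\mathsf{NP}$-hard, even if the likelihoods are log-concave and $f$ is an explicit coverage function.
\item With binary actions and XOS $f$, but without log-concavity, approximation within $n/5$ requires exponentially many value and demand queries.
\end{enumerate}
\end{maintheorem}

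With two outcomes, all three problems have constant-factor approximations \cite{DEFK23,DEFK25}. Thus binary and combinatorial actions, which behave alike for submodular $f$ and two outcomes, separate at three.

Two limitations should be noted. Our guarantees concern the recommended equilibrium, whereas the guarantee of \cite{DEFK25} holds in every equilibrium. Also, we do not claim that the constants in Main Theorem~\ref{main:1} are tight.

\subsection{Our Techniques}

\paragraph{Techniques for Main Theorems \ref{main:1} and \ref{main:2}.}
Call the least expected payment that makes an agent work his \emph{wage}. It falls as his marginal contribution grows. We price each agent at the point where his wage equals the value of his marginal contribution. A demand set at these \emph{break-even prices} pays no member more than his price, so nothing is overpaid. The optimal team may enjoy lower wages. Our Pricing Lemma shows that these savings are at most $r$ times a surplus that the demand query also detects.

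In general, wages depend on total performance as well. We show that at each performance level there is a well-behaved curve that bounds wages from above in teams below that level, and from below in teams above it. The comparison loses no factor. We apply it at about three quarters of the optimal performance. Inflating the prices slightly lets us cut the demand set down to this level while keeping enough surplus.

The outline of guessing a scale, issuing a demand query and pruning comes from \cite{DEFK23}. For the binary-outcome wage, the break-even equation gives the square-root prices of that paper.

\paragraph{Techniques for the lower bounds.}
Our query bounds use the idea of \cite{DEFK25} of hiding a team with high marginals by lowering the values of its subsets. Our $\mathsf{NP}$-hardness proof adapts the standard reduction from independent set to coverage minus cost (see \cite{FIMN13}). A rare third outcome turns wages into what is effectively a fixed cost per agent.

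\subsection{Related Work}

\paragraph{Binary outcomes.}
For binary actions and submodular $f$, the factor was recently improved to $3.287$ \cite{FSS26}. With combinatorial actions, XOS rewards admit no constant factor \cite{FGPS26}, and the ratio for subadditive rewards is $\Theta(\sqrt n)$ \cite{EFMS26}. The $\Omega(\sqrt n)$ bound for subadditive $f$ holds with binary actions \cite{DEFK23}, so Main Theorem~\ref{main:1} does not extend to that class.

\paragraph{General outcomes.}
The wage of a single agent and its dependence on likelihood ratios are classical \cite{GH83,K95,M99}; see \cite{DRT19,STT26} for algorithmic treatments. For teams, \cite{CMG23} assumes that each agent produces a separately observed outcome. The algorithms of \cite{CBCG24} allow general joint outcomes, but take as input a table of all action profiles, which has exponential size in $n$. The closest model to ours is that of Dasaratha, Golub and Shah \cite{DGS24}, where a scalar team performance also drives the outcome. They study continuous effort and derive first-order conditions for optimality. We know of no earlier constant-factor approximation to the optimal nonlinear contract in the present setting.

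\section{Model}\label{sec:model}

\paragraph{Performance and outcomes.}
Agent $i\in[n]$ incurs a cost $c_i>0$ if he works. The performance function $f:2^{[n]}\to\reals_+$ is monotone, with $f(\emptyset)=0$. We write $f(i)=f(\{i\})$ and $m_i(S)=f(S)-f(S\setminus\{i\})$, and $x(S)=\sum_{i\in S}x_i$ for a vector $x$.

Performance $z\in[0,\bar z]$, where $f([n])\le\bar z\le\infty$, induces a distribution $P_z$ on an outcome space $\Omega$. We write $\E_z$ for expectation under $P_z$. The principal's expected reward $\phi(z)$ is concave and strictly increasing, with $\phi(0)\ge0$. In particular, $\phi(z)/z$ is non-increasing.

\paragraph{Contracts and utilities.}
A contract specifies payments $t_i:\Omega\to\reals_+$. Agent $i$ receives $\E[u_i(t_i(\omega))]$, minus $c_i$ if he works. Here $u_i$ is continuous, concave and strictly increasing, with $u_i(0)=0$. The agents have \emph{risk exponent} $r\ge1$ if $u_i(\lambda t)\ge\lambda^{1/r}u_i(t)$ for all $i$, all $t\ge0$ and all $\lambda\ge1$. The inverse $h_i=u_i^{-1}$ is then convex, and
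\begin{equation}\label{eq:risk}
h_i(\lambda v)\le\lambda^r h_i(v)\qquad(\lambda\ge1).
\end{equation}

\paragraph{The optimization problem.}
Describe a payment schedule by the utility $v=u_i\circ t_i$ it delivers. For $0\le m\le z$, the \emph{wage} of agent $i$ is
\[
\pi_i(z,m)=\inf\bigl\{\E_z[h_i(v)]\;:\;v:\Omega\to\reals_+,\ \ \E_z[v]-\E_{z-m}[v]\ge c_i\bigr\}.
\]
We call such a $v$ \emph{feasible at} $(z,m)$. Note that $\pi_i(z,0)=\infty$. Each agent's incentive constraint involves only his own schedule, and an unpaid agent prefers to shirk. So the supremum of the principal's utility, over contracts for which $S$ is a pure Nash equilibrium, is
\[
U(S)=\phi(f(S))-\sum_{i\in S}\pi_i\bigl(f(S),m_i(S)\bigr).
\]
Let $\opt=\max_S U(S)$. An algorithm returns a team and a cheapest schedule for each member. If a wage is not attained, as for Gaussian noise and risk-neutral agents \cite{M99}, it returns a schedule arbitrarily close to the infimum.

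For a risk-neutral agent and finite $\Omega$,
\begin{equation}\label{eq:wage}
\pi_i(z,m)=\frac{c_i}{1-\min_{\omega:P_z(\omega)>0}P_{z-m}(\omega)/P_z(\omega)}.
\end{equation}
Indeed, $\E_z[v]-\E_{z-m}[v]$ is at most $\E_z[v]$ times the denominator, with equality if $v$ is supported on a minimizing outcome. The \emph{monotone likelihood ratio property} (MLRP) says that outcomes are ordered and that the ratio of the probability of a higher outcome to that of a lower one is non-decreasing in $z$. Under MLRP, the minimum in \eqref{eq:wage} is attained at the top outcome.

\paragraph{Output technologies.}
We consider three families.
\begin{itemize}
\item \emph{Log-concave likelihoods:} $\Omega$ is finite, and each $z\mapsto P_z(\omega)$ is log-concave on $[0,\bar z]$ and positive on $(0,\bar z)$.
\item \emph{Additive noise:} $\bar z=\infty$ and the outcome is $z+\xi$, where $\xi$ has a positive log-concave density $\psi$ on $\reals$.
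\item \emph{Birth processes:} $\bar z=\infty$ and the outcome is the state at time $z$ of a non-explosive chain that starts at $0$ and moves from $k$ to $k+1$ at rate $\lambda_k>0$. The chain may have a last, absorbing state. Constant rates give Poisson output.
\end{itemize}

\paragraph{XOS functions and oracles.}
The function $f$ is \emph{XOS} if it is a maximum of non-negative additive functions. Every monotone normalized submodular function is XOS, and every XOS function is subadditive. Each $S$ then has a \emph{supporting vector} $a\ge0$, with $a(S)=f(S)$ and $a(T)\le f(T)$ for all $T$. It satisfies
\begin{equation}\label{eq:support}
m_i(S)\le a_i\le f(i)\qquad(i\in S).
\end{equation}
A value query returns $f(S)$. A demand query at prices $p$ returns a maximizer of $f(S)-p(S)$.

\paragraph{Single-agent computations.}
We assume that we can evaluate $\phi$, the wages $\pi_i$ with their schedules, and the curves $\sigma_{i,y}$ of Section~\ref{sec:regular}. We also assume that we can solve the monotone equation \eqref{eq:price} in one variable. None of this involves $f$. For log-concave likelihoods, the evaluations take $O(|\Omega|)$ operations given $P_z(\omega)$ and its derivative in $z$. For the other two families, $\sigma_{i,y}$ is itself a wage. Section~\ref{sec:algorithm} explains why bisection is enough for \eqref{eq:price}.

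\section{Regular Environments}\label{sec:regular}

This section isolates the properties of wages that our algorithms use.

\begin{definition}[Regularity]\label{def:regular}
An \emph{$r$-curve} is a function $\sigma:(0,\infty)\to(0,\infty)$ such that $\sigma(m)$ is non-increasing and $m^r\sigma(m)$ is non-decreasing. An environment is \emph{$r$-regular} if, for every agent $i$:
\begin{enumerate}
\item[(R1)] $\pi_i(x,x)\le\pi_i(z,m)$ whenever $0<m\le x\le z$.
\item[(R2)] For every $y\in(0,\bar z)$ there is an $r$-curve $\sigma_{i,y}$ such that, for $0<m\le z$,
\[
\pi_i(z,m)\le\sigma_{i,y}(m)\ \text{ if } z\le y,\qquad
\pi_i(z,m)\ge\sigma_{i,y}(m)\ \text{ if } z-m\ge y.
\]
\end{enumerate}
\end{definition}

Property (R1) says that an agent is cheapest when he works alone. Property (R2) says that his effort becomes harder to detect as the team's performance grows. For example, binary outcomes give $\pi_i(z,m)=z\,h_i(c_i/m)$. By \eqref{eq:risk} this is $r$-regular with $\sigma_{i,y}(m)=y\,h_i(c_i/m)$, so our results also cover risk-averse agents in the model of \cite{DEFK23}.

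\subsection{Log-Concave Likelihoods}

\begin{lemma}\label{lem:logconcave}
With log-concave likelihoods and risk-neutral agents, the environment is $1$-regular.
\end{lemma}

\begin{proof}
Let $L_\omega(z)=\log P_z(\omega)$. This is concave in $z$ and may be $-\infty$ at an endpoint.

For (R1), we may assume $m<z$ and $\pi_i(z,m)<\infty$. Let $\omega$ attain the minimum in \eqref{eq:wage}, and put $\Delta=L_\omega(z)-L_\omega(z-m)>0$. Concavity gives $L_\omega(m)\ge L_\omega(0)+\Delta$. It also gives $L_\omega(0)\le L_\omega(z-m)$, and hence $L_\omega(z)\ge L_\omega(0)+\Delta$. Since $x\in[m,z]$, we get $L_\omega(x)\ge L_\omega(0)+\Delta$. Now (R1) follows from \eqref{eq:wage}.

For (R2), let $\beta$ be the largest right derivative of any $L_\omega$ at $y$. We have $\beta>0$. Otherwise every $P_z(\omega)$ would be non-increasing, and hence constant, for $z\ge y$, although $\phi$ is strictly increasing. Define
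\[
\sigma_{i,y}(m)=\frac{c_i}{1-e^{-\beta m}}.
\]
This is a $1$-curve, because $1-e^{-\beta m}$ is increasing, concave and zero at $0$. If $z-m\ge y$, then $L_\omega(z)-L_\omega(z-m)\le\beta m$ for every $\omega$. If $z\le y$, then $L_\omega(z)-L_\omega(z-m)\ge\beta m$ for the outcome that defines $\beta$. By \eqref{eq:wage}, these are the two bounds in (R2).
\end{proof}

\subsection{Additive Noise and Birth Processes}

In both families, the outcome is the state at time $z$ of a time-homogeneous Markov process with non-decreasing paths. Let $K_t$ be its transition operator, so that $\E_z[K_tv]=\E_{z+t}[v]$. We use two further facts.

First, for every upward-closed set $E$, the function $z\mapsto P_z(E)$ is the integral of a unimodal function, plus a constant. For additive noise, this function is a reflected translate of $\psi$. For a birth process, it is the density of a sum of independent exponentials, which is log-concave.

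Second, both families have MLRP. For additive noise this is the log-concavity of $\psi$. For a birth process, setting $P_z(k)=0$ for $z<0$, we have
\[
\frac{P_z(k+1)}{P_z(k)}=\lambda_k\int_0^\infty \frac{P_{z-s}(k)}{P_z(k)}\,e^{-\lambda_{k+1}s}\,ds,
\]
with $\lambda_{k+1}=0$ if $k+1$ is absorbing. This is non-decreasing in $z$, because $\lambda_kP_z(k)$ is the log-concave density of the time to reach $k+1$.

\begin{lemma}\label{lem:markov}
With additive noise or a birth process, and risk exponent $r$, the environment is $r$-regular with $\sigma_{i,y}(m)=\pi_i(y+m,m)$.
\end{lemma}

\begin{proof}
Fix an agent and drop his index. We prove that, for $0<m\le a$, $z\ge m$ and $y,t\ge0$,
\begin{align}
\pi(z,m)&\le\pi(z+t,m),\label{eq:p1}\\
\pi(y+a,a)&\le\pi(y+m,m),\label{eq:p2}\\
\pi(y+m,m)&\le(a/m)^r\,\pi(y+a,a).\label{eq:p3}
\end{align}
These imply the lemma. Wages with $m>0$ are at least $h(c)>0$ by Jensen's inequality. They are finite because $P_z\ne P_{z-m}$ and $u$ is unbounded. So \eqref{eq:p2} and \eqref{eq:p3} show that $\sigma_y$ is an $r$-curve, and \eqref{eq:p1} gives both bounds in (R2). For (R1), combine \eqref{eq:p2} at $y=0$ with \eqref{eq:p1} to get $\pi(x,x)\le\pi(m,m)\le\pi(z,m)$.

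\medskip\noindent\textbf{Proof of \eqref{eq:p1}.}
If $v$ is feasible at $(z+t,m)$, then $K_tv$ is feasible at $(z,m)$. By Jensen's inequality, $\E_z[h(K_tv)]\le\E_{z+t}[h(v)]$.

\medskip\noindent\textbf{Proof of \eqref{eq:p2}.}
For $z>0$ and $q\in[0,1]$, let $B_{z,q}:\Omega\to[0,1]$ be the threshold test with $\E_z[B_{z,q}]=q$. It equals $1$ above a threshold and $0$ below it, and may be fractional at the threshold. Let $v$ be feasible at $(y+m,m)$, and define
\[
q(s)=P_{y+m}[v>s],\qquad \tilde v=\int_0^\infty B_{y+a,q(s)}\,ds .
\]
Then $\E_{y+a}[\tilde v]=\E_{y+m}[v]$. Since $P_{y+a}$ stochastically dominates $P_{y+m}$, we have $B_{y+a,q}\le B_{y+m,q}$. By MLRP and the Neyman--Pearson lemma, $\E_y[B_{y+m,q(s)}]\le P_y[v>s]$. Integrating over $s$ gives $\E_y[\tilde v]\le\E_y[v]$. So $\tilde v$ is feasible at $(y+a,a)$.

To bound its cost, draw $\omega\sim P_{y+a}$, and let $\zeta$ be its upper quantile, with ties broken at random. Then $\zeta$ is uniform on $[0,1]$ and $\Pr[\zeta<q\mid\omega]=B_{y+a,q}(\omega)$. The variable $V=\int_0^\infty\mathbf 1[\zeta<q(s)]\,ds$ has the law of $v$ under $P_{y+m}$, and $\tilde v=\E[V\mid\omega]$. Jensen's inequality gives $\E_{y+a}[h(\tilde v)]\le\E_{y+m}[h(v)]$, which proves \eqref{eq:p2}. The case $a=m$ also shows that non-decreasing schedules suffice in the definition of $\pi$.

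\medskip\noindent\textbf{Proof of \eqref{eq:p3}.}
Let $v$ be non-decreasing and feasible at $(y+a,a)$. Write $v=\int_0^\infty\mathbf 1_{E_s}\,ds$, where $E_s=\{v>s\}$ is upward closed, and let $F_s(z)=P_z(E_s)$. Let $t_s$ be the smallest maximizer of $F_s(y+t+m)-F_s(y+t)$ over $t\in[0,a-m]$. Since $F_s'$ is unimodal, $[y,y+a]$ has a subinterval of length $m$ on which $F_s'$ is at least as large as on the remainder. Hence
\begin{equation}\label{eq:window}
F_s(y+t_s+m)-F_s(y+t_s)\ \ge\ \frac ma\bigl(F_s(y+a)-F_s(y)\bigr).
\end{equation}
Define $v'=\int_0^\infty K_{t_s}\mathbf 1_{E_s}\,ds$. Integrating \eqref{eq:window} gives $\E_{y+m}[v']-\E_y[v']\ge(m/a)c$. So $(a/m)v'$ is feasible at $(y+m,m)$. Paths are non-decreasing and $t_s\le a-m$, so $v'\le K_{a-m}v$. By \eqref{eq:risk} and Jensen's inequality,
\[
\E_{y+m}\bigl[h\bigl((a/m)v'\bigr)\bigr]\le(a/m)^r\,\E_{y+m}[h(K_{a-m}v)]\le(a/m)^r\,\E_{y+a}[h(v)].\qedhere
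\]
\end{proof}

\section{Break-Even Prices and the Pricing Lemma}\label{sec:prices}

Let $\sigma$ be an $r$-curve, and let $\nu>0$ be the value of one unit of performance. The two monotonicity conditions make $\sigma$ continuous. So there is a unique $p>0$ with
\begin{equation}\label{eq:price}
\sigma(p/\nu)=p .
\end{equation}
We call $p$ the \emph{break-even price} of $\sigma$ at rate $\nu$.

\begin{lemma}[The Pricing Lemma]\label{lem:pricing}
Let $p$ be the break-even price of an $r$-curve $\sigma$ at rate $\nu$, and let $a>0$.
\begin{enumerate}
\item If $\nu a\ge p$, then $\sigma(a)\le p$.
\item $\nu a-\sigma(a)\le(1+r)\max\{\nu a-p,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds because $\sigma$ is non-increasing. For the second, write $\nu a=\lambda p$. If $\lambda\le1$, then $\sigma(a)\ge p\ge\nu a$. If $\lambda>1$, then $\sigma(a)\ge\lambda^{-r}p\ge(1-r(\lambda-1))p$, and so $\nu a-\sigma(a)\le(1+r)(\lambda-1)p$.
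\end{proof}

This already gives the upper bound in Main Theorem~\ref{main:2}. Under additive noise, translating a schedule shows that $\pi_i(z,m)$ does not depend on $z$. Write it as $\pi_i(m)$. It is an $r$-curve by Lemma~\ref{lem:markov}.

\begin{theorem}\label{thm:additive}
Suppose the noise is additive, $\phi(z)=z$, and $f$ is XOS. Let $p_i$ solve $\pi_i(p_i)=p_i$. Every demand set $D$ at prices $p$ satisfies $U(D)\ge\opt/(1+r)$.
\end{theorem}

\begin{proof}
Every $i\in D$ has $m_i(D)\ge p_i$, and so his wage is at most $p_i$. Thus $U(D)\ge f(D)-p(D)$. Let $S^\star$ be optimal, with supporting vector $a$, and let $S^+=\{i\in S^\star:a_i>p_i\}$. By \eqref{eq:support} and the Pricing Lemma,
\[
\opt\le\sum_{i\in S^\star}\bigl(a_i-\pi_i(a_i)\bigr)\le(1+r)\bigl(a(S^+)-p(S^+)\bigr)\le(1+r)\bigl(f(D)-p(D)\bigr).
\]
The last step uses $a(S^+)\le f(S^+)$ and the optimality of $D$.
\end{proof}

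\section{A Constant-Factor Approximation for Regular Environments}\label{sec:algorithm}

\begin{theorem}\label{thm:regular}
For XOS $f$ in an $r$-regular environment, Algorithm~\ref{alg:main} returns a team $S$ with
\[
U(S)\ge\frac{\opt}{3(1+r)(1+\epsilon)^2}.
\]
It uses $\mathrm{poly}(n,1/\epsilon)$ queries and single-agent computations.
\end{theorem}

\begin{algorithm}[ht]
\caption{Approximately optimal team}\label{alg:main}
\begin{algorithmic}[1]
\State Record all teams of size at most one, and let $U_1$ be their largest utility
\For{$\theta=(1+\epsilon)^s f(j)/4$ and $\Lambda=(1+\epsilon)^tU_1$, with $j\in[n]$ and integers $0\le s,t\le\log_{1+\epsilon}n$}
\State Skip this iteration unless $0<4\theta\le f([n])$
\State Let $y=3\theta$, $\nu=\phi(y)/y$ and $\eta=\Lambda/(2\nu\theta)$; skip unless $0<\eta<1$
\State Let $p_i$ be the break-even price of $\sigma_{i,y}$ at rate $\nu$, for each $i$
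\State Let $D$ maximize $(1-\eta)\nu f(D)-p(D)$ over subsets of $\{i:f(i)\le\theta\}$\label{step:demand}
\State Starting from $S=D$, remove arbitrary agents one at a time until $f(S)\le y$\label{step:cut}
\State While some $i\in S$ has $\nu\, m_i(S)<p_i$, remove him\label{step:prune}
\State Record $S$
\EndFor
\State \Return the recorded team of largest utility
\end{algorithmic}
\end{algorithm}

Step~\ref{step:demand} is one demand query, with prohibitive prices on the excluded agents. We denote its optimal value by $V$.

\paragraph{Proof outline.}
We first show that an iteration with $V\ge\Lambda$ records a team of utility at least $\Lambda$. We then bound each agent's contribution to $\opt$ in terms of $U_1$. Finally, we show that for the right guesses, either $U_1$ is good enough or $V\ge\Lambda$.

\subsection{From a Demand Set to a Team}

\begin{lemma}\label{lem:team}
If $V\ge\Lambda$ in some iteration, then the team $S$ recorded there has $U(S)\ge\Lambda$.
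\end{lemma}

\begin{proof}
Let $D'$ be the set after Step~\ref{step:cut}. We claim that $\nu f(D')-p(D')\ge\Lambda$. If $D'=D$, this follows from $V\ge\Lambda$. Otherwise, the last removal started above $3\theta$ and lost at most $\theta$, so $f(D')>2\theta$. By the optimality of $D$ and subadditivity,
\[
p(D')\le(1-\eta)\nu\bigl(f(D)-f(D\setminus D')\bigr)\le(1-\eta)\nu f(D').
\]
Hence $\nu f(D')-p(D')\ge2\eta\nu\theta=\Lambda$, as claimed.

Each removal in Step~\ref{step:prune} increases $\nu f(S)-p(S)$ and does not increase $f(S)$. At the end, $f(S)\le y$ and $\nu m_i(S)\ge p_i$ for all $i\in S$. By (R2) and the Pricing Lemma, the wage of $i$ is at most $\sigma_{i,y}(m_i(S))\le p_i$. Also, $\phi(f(S))\ge\nu f(S)$ because $f(S)\le y$. So $U(S)\ge\nu f(S)-p(S)\ge\Lambda$.
\end{proof}

\subsection{The Contribution of One Agent}

Let $S^\star$ be an optimal team, which we may assume is non-empty. Its wages are finite, so all its marginals are positive. Let $a$ be a supporting vector of $S^\star$, and set
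\[
z^\star=f(S^\star),\qquad\nu^\star=\phi(z^\star)/z^\star,\qquad w_i=\pi_i\bigl(z^\star,m_i(S^\star)\bigr).
\]
Then
\begin{equation}\label{eq:opt}
\opt=\sum_{i\in S^\star}(\nu^\star a_i-w_i).
\end{equation}

\begin{lemma}\label{lem:single}
Every $i\in S^\star$ satisfies $\nu^\star a_i-w_i\le\frac{a_i}{f(i)}\,U_1$. In particular, $\opt\le nU_1$.
\end{lemma}

\begin{proof}
We have $m_i(S^\star)\le f(i)\le z^\star$. So (R1) gives $\pi_i(f(i),f(i))\le w_i$, and concavity gives $\phi(f(i))\ge\nu^\star f(i)$. Thus $U_1\ge\nu^\star f(i)-w_i$. Multiply by $a_i/f(i)\le1$ and use $w_i\ge0$. The second claim follows from \eqref{eq:opt} and $U_1\ge\phi(0)\ge0$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $C=3(1+r)(1+\epsilon)$. If $\opt\le CU_1$, we are done. Otherwise, Lemma~\ref{lem:single} shows that $U_1>0$ and that some guess $\Lambda\ge U_1$ satisfies $C\Lambda\le\opt\le(1+\epsilon)C\Lambda$. Let $j$ maximize $f(j)$ over $S^\star$. Since $f(j)\le z^\star\le nf(j)$, some guess $\theta$ satisfies
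\[
4\theta\le z^\star\le4(1+\epsilon)\theta .
\]
Consider the iteration with these guesses. Since $y\le z^\star$, we have $\nu\ge\nu^\star$. Also $\Lambda\le\nu z^\star/C\le\frac23\nu\theta$, so $\eta\le1/3$ and the iteration is not skipped. By Lemma~\ref{lem:team}, it suffices to show that $V\ge\Lambda$.

Let $B=\{i\in S^\star:f(i)>\theta\}$. By Lemma~\ref{lem:single}, the agents in $B$ contribute at most $a(B)\Lambda/\theta$ to \eqref{eq:opt}.

For $i\in S^\star\setminus B$ we have $z^\star-m_i(S^\star)\ge4\theta-\theta=y$. So (R2) and \eqref{eq:support} give $w_i\ge\sigma_{i,y}(a_i)$. By the Pricing Lemma,
\[
\nu^\star a_i-w_i\le\nu a_i-\sigma_{i,y}(a_i)\le(1+r)\max\{\nu a_i-p_i,0\}.
\]
Let $S^+=\{i\in S^\star\setminus B:\nu a_i>p_i\}$. This set is a candidate in Step~\ref{step:demand}, and $f(S^+)\ge a(S^+)$. Therefore
\[
\nu a(S^+)-p(S^+)\le V+\eta\nu\,a(S^+)=V+\frac{\Lambda}{2\theta}\,a(S^+).
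\]
We add the two contributions, using $r\ge1$ and $a(B)+a(S^+)\le z^\star$:
\[
\opt\le\frac\Lambda\theta\,a(B)+(1+r)\Bigl(V+\frac\Lambda{2\theta}\,a(S^+)\Bigr)\le(1+r)\Bigl(V+\frac{\Lambda z^\star}{2\theta}\Bigr)\le(1+r)\bigl(V+2(1+\epsilon)\Lambda\bigr).
\]
Since $\opt\ge3(1+r)(1+\epsilon)\Lambda$, we conclude that $V\ge(1+\epsilon)\Lambda$.
\end{proof}

Exact prices are not needed. Rounding each one up by at most $\epsilon U_1/n$ preserves Lemma~\ref{lem:team} and lowers $V$ by at most $\epsilon\Lambda$, which the last inequality absorbs.

\begin{proof}[Proof of Main Theorem~\ref{main:1}]
Combine Theorem~\ref{thm:regular} with Lemma~\ref{lem:logconcave} for (a) and with Lemma~\ref{lem:markov} for (b), and rescale $\epsilon$.
\end{proof}

\section{Query Lower Bounds}\label{sec:query}

Both bounds in this section use one construction. Let $n=2k$ with $k\ge12$. Let $g$ be concave and non-decreasing on $\{0,\dots,n\}$, with $g(0)=0$ and $g(k-2)\le\frac{k-1}kg(k)$. For a set $T$ of size $k$, define
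\[
f_T(S)=\begin{cases}\frac{k-1}{k}\,g(k)&\text{if } S\subset T\text{ and }|S|=k-1,\\[2pt] g(|S|)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:hide}
The function $f_T$ is monotone and XOS. If $T$ is uniformly random, an algorithm that makes $Q$ value and demand queries to $f_T$ outputs $T$ with probability at most $(nQ+1)/\binom nk$.
\end{lemma}

\begin{proof}
By concavity and the condition on $g$, the modified value lies between $g(k-2)$ and $g(k-1)$. So $f_T$ is monotone. The average $f_T(S)/|S|$ does not increase as $S$ grows, since $g(t)/t$ is non-increasing and the modified sets have average $g(k)/k$. Spreading $f_T(S)$ uniformly over $S$ therefore gives a supporting vector for $S$, and $f_T$ is XOS.

By averaging, we may assume that the algorithm is deterministic. Let the demand oracle break ties in a fixed order. Run the algorithm on $S\mapsto g(|S|)$, and associate with each query the set that is queried or returned. Passing to $f_T$ only lowers values. So the run is unchanged unless an associated set is a $(k-1)$-subset of $T$. Each associated set has this form for at most $n$ choices of $T$. An unchanged run outputs $T$ for at most one further choice.
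\end{proof}

\subsection{The Factor $1+r$ Is Tight}

\begin{proof}[Proof of Main Theorem~\ref{main:2}]
The upper bound is Theorem~\ref{thm:additive}. For the lower bound, take $u_i(t)=t^{1/r}$, a common cost $c$, and Laplace noise $\psi(x)=e^{-|x|}/2$. By homogeneity, $\pi(m)=(c/\rho(m))^r$, where
\[
\rho(m)=\sup\bigl\{\E_z[v]-\E_{z-m}[v]\;:\;v\ge0,\ \E_z[v^r]\le1\bigr\}.
\]
By Lemma~\ref{lem:markov}, $\rho(m)/m$ is positive and non-increasing. Since $\psi(x+m)\ge e^{-m}\psi(x)$, we have $\rho(m)\le1-e^{-m}\le m$. So $\rho(m)/m$ has a positive finite limit as $m\to0$.

Fix $\delta\in(0,1)$ and a small $p>0$, and choose $c$ so that $\pi(p)=p$. Then $\pi((1+\delta)p)/p\to(1+\delta)^{-r}$ as $p\to0$. Use $f_T$ with $g(t)=p(t+\delta k)$ for $t\ge1$, which meets the conditions on $g$.

A singleton has utility at most $p(\delta k+1)$. In any larger team $S\ne T$, at most one member has a marginal above $p$. This is because such a member's removal must leave a $(k-1)$-subset of $T$. All other members have wage at least $p$, so again $U(S)\le p(\delta k+1)$. In $T$, every marginal is $(1+\delta)p$, so
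\[
U(T)=p\delta k+k\bigl(p-\pi((1+\delta)p)\bigr).
\]
As $p\to0$ and $k\to\infty$, the ratio of $U(T)$ to $p(\delta k+1)$ tends to $1+(1-(1+\delta)^{-r})/\delta$. For small $\delta$, this exceeds $1+r-\epsilon$. So a $(1+r-\epsilon)$-approximation must output $T$, and Lemma~\ref{lem:hide} applies.
\end{proof}

\subsection{Log-Concavity Cannot Be Dropped}

\begin{proof}[Proof of Main Theorem~\ref{main:3}, part 3]
Use $f_T$ with $g(t)=\min\{t,k-\frac12\}$, and let all costs be $3/5$. The modified value is $z_1=(k-1)(k-\frac12)/k$, which lies in $(k-2,k-1)$. Let $b$ be the piecewise linear function on $[0,k]$ that equals $1$ up to $z_1$, equals $2$ at $k-1$, and equals $4$ from $k-\frac12$ on. Its slope is at most $4$. The outcomes $0,1,2$ have rewards $0,k,k$ and probabilities
\[
P_z(0)=1-\frac zk,\qquad P_z(1)=\frac zk\Bigl(1-\frac{b(z)}{k+4}\Bigr),\qquad P_z(2)=\frac zk\cdot\frac{b(z)}{k+4}.
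\]
Thus $\phi(z)=z$. The ratio $P_z(2)/P_z(1)$ is non-decreasing. So is $P_z(1)/P_z(0)$, whose logarithmic derivative is at least $\frac{k}{z(k-z)}-\frac4k\ge0$. Hence MLRP holds, and the minimum ratio in \eqref{eq:wage} is
\[
\frac{(z-m)\,b(z-m)}{z\,b(z)}.
\]

In $T$, this ratio is at most $1/4$ for every member. Each wage is at most $4/5$, and so $U(T)\ge k/5-1/2$. Now consider any other non-empty team $S$.
\begin{itemize}
\item If $|S|=t\le k-2$, each wage is $3t/5$, and $U(S)=t-3t^2/5\le2/5$.
\item If $|S|\in\{k-1,k\}$, at least $k-1$ members have ratio at least $\frac{k-2}{2(k-1)}$. Their wages sum to at least $\frac65(k-1)^2/k>k$, so $U(S)<0$.
\item If $|S|>k$, all marginals are zero and $S$ is not an equilibrium of any contract.
\end{itemize}
Every team other than $T$ therefore loses a factor of at least $n/4-5/4$. Lemma~\ref{lem:hide} completes the proof.
\end{proof}

\section{Hardness with Combinatorial Actions or Without Demand Queries}\label{sec:np}

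In the combinatorial-action model of \cite{DEFK25}, each agent owns a set of actions and may take any subset, paying the sum of their costs. Performance is a function of the set of all actions taken. We use Zuckerman's theorem \cite{Z07}: for every $\epsilon>0$, approximating the maximum independent set of an $n$-vertex graph within $n^{1-\epsilon}$ is $\mathsf{NP}$-hard.

\begin{proof}[Proof of Main Theorem~\ref{main:3}, parts 1 and 2]
Let $G$ be a graph on $n\ge2$ vertices. Give each vertex $i$ a set $E_i$ of exactly $n$ elements: its incident edges, padded with private elements. Let $c=1-2^{-(n-1)}$ and $\gamma=n2^{-n}$.

For part 1, agent $i$ has one action of cost $c$ for each element of $E_i$, and $f$ counts the distinct elements covered. This is the rank function of a partition matroid, so demand queries take polynomial time. For part 2, agent $i$ has a single action of cost $nc$ that covers all of $E_i$. The argument below applies to both.

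Let $M=n^2$. The outcomes $0,1,2$ have rewards $0,M,M$ and, for $z\in[0,M]$, probabilities
\[
P_z(0)=1-\frac zM,\qquad P_z(2)=\frac{2^z-1}{M2^M},\qquad P_z(1)=\frac zM-P_z(2).
\]
Thus $\phi(z)=z$. At integer $z$, these numbers have polynomially many bits. The functions $P_z(0)$, $P_z(1)$ and $\log(2^z-1)$ are concave, so the likelihoods are log-concave. Since $P_z(1)$ increases and $P_z(0)$ decreases, $P_z(1)/P_z(0)$ is non-decreasing. Since $P_z(2)$ is convex, $P_z(1)$ is concave, and both vanish at $0$, the ratio $P_z(2)/P_z(1)$ is non-decreasing. So MLRP holds.

Suppose performance is $z$, and agent $i$ spends $k_ic>0$ and is the only one to cover $m_i$ elements. By \eqref{eq:wage}, he prefers this to doing nothing only if his expected payment is at least
\begin{equation}\label{eq:dropout}
k_i\,c\cdot\frac{1-2^{-z}}{1-2^{-m_i}}.
\end{equation}

\medskip\noindent\textbf{From an independent set to a contract.}
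Let $I$ be a non-empty independent set. Ask each $i\in I$ to cover all of $E_i$, so that $z=n|I|$ and $k_i=m_i=n$. Pay him only on outcome $2$, with expected payment equal to \eqref{eq:dropout}. He is then indifferent between covering everything and covering nothing. His utility is convex in the number of elements he covers, so no intermediate choice is better. The other agents are unpaid and do nothing. This is an equilibrium. Each payment is at most $nc/(1-2^{-n})\le n-\gamma$, so the principal earns at least $\gamma|I|$.

\medskip\noindent\textbf{From a contract to an independent set.}
Take any contract and any equilibrium, with performance $z$, and let $I=\{i:m_i=n\}$. Adjacent vertices share an element, so $I$ is independent. Note that $\sum_ik_i\ge z$, where $k_i=0$ for inactive agents.

If $z<n$, every agent is paid at least his cost, and the principal earns at most $z(1-c)\le2\gamma$. Now suppose $z\ge n$. For $i\notin I$ we have $1-2^{-m_i}\le c$, so \eqref{eq:dropout} is at least $k_i(1-2^{-z})$. For $i\in I$ it is at least $(n-2\gamma)(1-2^{-z})$. The payments therefore sum to at least $z(1-2^{-z})-2\gamma|I|$. The principal earns at most
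\[
z2^{-z}+2\gamma|I|\le\gamma+2\gamma|I|.
\]
In both cases, her utility is at most $2\gamma(|I|+1)$.

\medskip
Let $\alpha$ be the independence number of $G$. A $\kappa$-approximate contract and equilibrium earn at least $\gamma\alpha/\kappa$. They yield an independent set of size at least $\max\{1,\alpha/(2\kappa)-1\}\ge\alpha/(4\kappa)$. Both claims now follow from \cite{Z07}.
\end{proof}

Outcomes $1$ and $2$ carry the same reward in these instances. Linear contracts therefore see a binary-outcome problem, and the best linear contract can be approximated within a constant by \cite{DEFK25}. The hardness comes entirely from the information in the third outcome.

\end{document}
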